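\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}

\title[Bounds on homologically trivial symmetries]{Bounds on homologically trivial symmetries\\ of symplectic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\omega)$ be a closed symplectic 4-manifold with $b_1=0$ and $b^+>1$ whose canonical class $K$ equals $[\omega]$. We prove that a periodic symplectomorphism of $X$ which acts trivially on rational cohomology has order less than $28000$. If $H_1(X;\ZZ)=0$, this gives a universal bound on the order of any homologically trivial finite group of symplectomorphisms. Such a bound was known for complex surfaces of general type; the known symplectic bounds depended on $X$. We deduce it from an inequality of Riemann--Hurwitz type: if a symplectomorphism has order $n$ and its quotient has $b^+>1$, then its fixed locus has $O((K^2\log n+b_2)/n)$ components.
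\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a compact Riemann surface of genus at least two is determined by its action on cohomology. For complex surfaces of general type this fails, but only slightly. Consider the group of automorphisms of such a surface which act trivially on rational cohomology. Peters \cite{Peters} showed that it is a $2$-group or a $3$-group when the canonical system has no base points, and Cai \cite{Cai} showed that its order is at most $4$ when $\chi(\mathcal{O})>188$. Together with Xiao's bound \cite{Xiao} on the full automorphism group, this bounds its order by a constant independent of the surface.

These results rest on the canonical map and on the geography of complex surfaces. A symplectic 4-manifold has no canonical map, need not satisfy Noether's inequality \cite{Gompf}, and is not known to satisfy the Bogomolov--Miyaoka--Yau inequality. It is natural to ask whether a universal bound nevertheless survives in the symplectic category.

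We show that it does for the symplectic counterparts of regular surfaces with $p_g>0$ and ample canonical bundle. All our manifolds are closed and connected. We write $K$ for the canonical class and $e$ for the Euler characteristic.

\begin{theo}\label{theo:trivial}
Let $(X,\omega)$ be a symplectic 4-manifold with $K=[\omega]$, $b_1(X)=0$ and $b^+(X)>1$.
\begin{enumerate}
\item A symplectomorphism of finite order which acts trivially on $H^2(X;\QQ)$ has order less than $28000$.
\item If $H_1(X;\ZZ)=0$, then a finite group of symplectomorphisms which acts trivially on $H^2(X;\QQ)$ has order less than $28000^2$.
\end{enumerate}
\end{theo}

\begin{rema}
The closest earlier work is due to Chen and Kwasik. In \cite{ChenKwasik} they proved that homologically trivial symplectic actions of finite groups on the standard K3 surface are trivial, and obtained partial rigidity results for minimal manifolds with $K^2=0$. For $K^2>0$, Chen \cite{ChenOrders} bounded the prime orders of such symmetries, but his bound depends on the homology of $X$ and on $K\cdot[\omega]$. We know of no earlier bound which is independent of $X$.

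If one assumes that the symplectomorphism is Hamiltonian, which is much stronger than homological triviality, then it is the identity by a theorem of Atallah and Shelukhin \cite{AtallahShelukhin}.
\end{rema}

Theorem \ref{theo:trivial} comes from counting fixed points. By the Riemann--Hurwitz formula, an automorphism of order $n$ of a curve of genus $\gamma$ has at most $2+2\gamma/(n-1)$ fixed points. Our main result is an estimate of the same kind in dimension four. For a finite group $G$, write $b^+(X/G)$ for the dimension of a maximal positive-definite subspace of $H^2(X;\RR)^G$.

\begin{theo}\label{theo:main}
Let $(X,\omega)$ be a symplectic 4-manifold with $K=[\omega]$. Let $g$ be a symplectomorphism of order $n\geq 6$ such that $b^+(X/\langle g\rangle)>1$. If the fixed locus of $g$ consists of $N$ isolated points and $M$ surfaces, then
\[N+2M\leq\frac{(360\log_2n+130)K^2+6b_2(X)}{n}.\]
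\end{theo}

\begin{rema}
To see why this suffices, observe that if $g$ is homologically trivial then $N+2M\geq e(X)$ by the Lefschetz formula. When $b_1=0$, both $K^2$ and $b_2$ are at most $5e(X)$, so $n$ cannot be large. The same argument shows that the trace of $g$ on $H^2(X;\QQ)$ can be a definite proportion of $b_2$ only if $n$ is bounded: see Corollary \ref{coro:trace}.
\end{rema}

\begin{rema}
The strategy of combining an invariant pseudoholomorphic canonical curve with the $G$-signature theorem is that of \cite{ChenKwasik,ChenOrders}. The device of finding curves on a minimal resolution, with an almost complex structure which is integrable near the exceptional locus, and then constraining them by the condition $K=[\omega]$, was used by Evans and Smith \cite{EvansSmith} to bound Wahl singularities. What we add is a count of the fixed points on the canonical curve which is linear in $K^2$ and decays with $n$. Its ingredients are a local inequality at each fixed point (Proposition \ref{prop:local}) and the exponential growth of multiplicities along chains of invariant spheres (Lemma \ref{lemm:link}).
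\end{rema}

\begin{rema}
Our constants are much larger than those known for complex surfaces, and we do not determine the optimal ones. We also leave open the case $b^+=1$, where there need be no canonical curve. Theorem \ref{theo:main} allows $b_1>0$, but in that case we lack the bound on $K^2$ and $b_2$ in terms of $e$ which is needed for Theorem \ref{theo:trivial}.
\end{rema}

\subsection{Structure of the paper}

In Section \ref{sct:divisor}, we construct an invariant pseudoholomorphic divisor $\Sigma$ in the canonical class which is cut out by an invariant holomorphic 2-form near each isolated fixed point.

In Section \ref{sct:adjunction}, we use adjunction to bound the singularities of $\Sigma$ and the genera of its components in terms of $K^2$.

Sections \ref{sct:local} and \ref{sct:chains} count the isolated fixed points on $\Sigma$. We call such a point toric if $\Sigma$ consists of coordinate axes near it. Each non-toric point accounts for an amount of $K^2$ proportional to $n$. A toric point may account for very little, but toric points are arranged in short chains, and each chain ends at something which does account for an amount proportional to $n$.

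In Section \ref{sct:signature}, we control the remaining fixed points with the $G$-signature theorem, and in Section \ref{sct:bound} we prove the two theorems.

\section{Invariant canonical divisors}\label{sct:divisor}

Throughout, $g$ is a symplectomorphism of $(X,\omega)$ of order $n\geq 2$, and $G=\langle g\rangle$. We write $G_x$ for the stabiliser of a point $x$, and $S$ for the set of points with $G_x\neq 1$. Let $S_0\subset S$ be the finite set of points $x$ which are isolated in the fixed locus of $G_x$.

A {\em $J$-curve} is the image of a somewhere-injective $J$-holomorphic map from a closed connected Riemann surface, which we call its {\em normalisation}. A {\em divisor} is a finite, possibly empty, sum of $J$-curves with positive integer multiplicities.

\subsection{Almost complex structures}

\begin{lemm}\label{lemm:acs}
There is a $G$-invariant, $\omega$-compatible almost complex structure $J$ on $X$ which is integrable near $S$.
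\end{lemm}
\begin{proof}
By the equivariant Darboux theorem, each $x\in S$ has a Darboux chart in which $G_x$ acts by diagonal unitary matrices. Hence $S$ is the union of $S_0$ and finitely many embedded symplectic surfaces. These surfaces meet only at points of $S_0$, where they are coordinate axes. Fix such charts at the points of $S_0$, compatibly with the action of $G$.

Let $F$ be one of the surfaces. Choose a complex structure on $F$ and a unitary connection on its normal bundle, both invariant under the subgroup preserving $F$ and both standard near $S_0$. They determine an invariant K\"ahler structure near the zero section of the normal bundle, which is standard over a neighbourhood of $S_0\cap F$. The equivariant symplectic neighbourhood theorem identifies this model with a neighbourhood of $F$, by a map which agrees with our charts near $S_0$.

Do this for one surface in each $G$-orbit and transport the result by $G$. After shrinking the neighbourhoods, we obtain an invariant compatible complex structure near $S$. Extend it to an invariant compatible almost complex structure on $X$.
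\end{proof}

We fix such a $J$. Near $S/G$, the quotient $X/G$ is a normal complex surface with cyclic quotient singularities. Let $W$ be its minimal resolution. This is a closed almost complex 4-manifold, and the quotient map gives a $J$-holomorphic map $\pi\colon X\setminus S_0\to W$. The exceptional curves span a negative-definite lattice, so $b^+(W)=b^+(X/G)$. Symplectic resolutions of such quotients are constructed in \cite{ChenResolving}. We need a symplectic form compatible with this particular $J$.

\begin{lemm}\label{lemm:form}
The almost complex structure on $W$ is compatible with a symplectic form.
\end{lemm}
\begin{proof}
Let $U$ be an invariant neighbourhood of $S$ on which $J$ is integrable. On $U$ the form $\omega$ is K\"ahler, so it has local potentials invariant under the stabilisers. They descend to continuous strictly plurisubharmonic functions on the complex space $U/G$, which are smooth away from $S/G$ and have pluriharmonic differences. By Richberg's smoothing theorem, in the form given by Varouchas \cite[Chapter II]{Varouchas}, adding to all of them one continuous function with compact support in $U/G$ makes them smooth and strictly plurisubharmonic.

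This gives a closed 2-form on $X/G$ which is K\"ahler on $U/G$ and agrees with $\omega$ elsewhere. Its pullback to $W$ is $J$-invariant and semipositive, and degenerates only along the exceptional curves. Some integral combination of these curves has positive degree on each of them. The associated line bundle has a curvature form which is supported near the exceptional curves and positive along them. Adding a small multiple of this form gives the result.
\end{proof}

\subsection{The divisor}

We use the following theorem.

\begin{theo}[Taubes \cite{Taubes}]\label{theo:taubes}
On a symplectic 4-manifold with $b^+>1$ and any compatible almost complex structure, the integral canonical class is Poincar\'e dual to a divisor.
\end{theo}

For a $J$-curve $C\subset X$, let $k_C$ be the order of the subgroup of $G$ which fixes $C$ pointwise.

\begin{prop}\label{prop:divisor}
Suppose that $b^+(X/G)>1$. There is a $G$-invariant divisor $\Sigma=\sum m_CC$ in $X$ with the following properties.
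\begin{enumerate}
\item The class of $\Sigma$ is Poincar\'e dual to $K$ in real cohomology.
\item Every $J$-curve $C$ with $k_C>1$ is a component of $\Sigma$, with $m_C\geq k_C-1$. In particular, $k_C\leq 2m_C$ for every component.
\item Near each isolated fixed point of $g$, $\Sigma$ is the divisor of zeros of a $G$-invariant holomorphic 2-form.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lemm:form} and Theorem \ref{theo:taubes}, there is a divisor $\Sigma_W$ in $W$ dual to $K_W$. On $X\setminus S_0$, set
\[\Sigma=\pi^*\Sigma_W+\sum_{F\subset S}(k_F-1)F,\]
where the sum runs over the surfaces in $S$. Near $S_0$, the components of $\Sigma$ are preimages of analytic curves in $X/G$, so they extend across $S_0$. Property (2) is clear. The second summand is the ramification divisor of $\pi$, so (1) holds on $X\setminus S_0$. It then holds on $X$, since removing finitely many points does not change $H^2$.

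Let $x$ be an isolated fixed point of $g$, let $B$ be a small invariant ball around $x$, and let $V\subset W$ be the preimage of $B/G$. The space $B/G$ is Stein and has at worst a rational singularity, so $H^1(V,\mathcal{O}_V)=0$. By the exponential sequence, a holomorphic line bundle on $V$ is determined by its first Chern class. Therefore $\mathcal{O}_V(\Sigma_W)$ is the canonical bundle of $V$, and there is a holomorphic 2-form on $V$ with divisor $\Sigma_W\cap V$. Its pullback to $B\setminus\{x\}$ is invariant and has divisor $\Sigma$. It extends over $x$ by Hartogs' theorem.
\end{proof}

From now on, we assume that $K=[\omega]$ and $b^+(X/G)>1$, and we fix $\Sigma$ as in Proposition \ref{prop:divisor}. For every $J$-curve $C$, the integer $K\cdot C$ is the area of $C$. Thus
\begin{equation}\label{eq:area}
K\cdot C\geq 1\qquad\mbox{and}\qquad\sum_Cm_C\,K\cdot C=K^2.
\end{equation}
This is our only use of the hypothesis $K=[\omega]$.

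\section{Adjunction}\label{sct:adjunction}

A {\em branch} of a component $C$ of $\Sigma$ is the germ of its parametrisation at a point of its normalisation. For a branch $\beta$ of $C$ centred at $x\in X$, put $m_\beta=m_C$ and let $\delta_\beta\geq 0$ be its delta-invariant. Two distinct branches centred at $x$ have a local intersection number $\beta\cdot\beta'\geq 1$. These numbers are defined whether or not $J$ is integrable near $x$ \cite[Appendix E]{McDuffSalamon}. Define
\[s_\beta=2\delta_\beta+\sum_{\beta'\neq\beta}\beta\cdot\beta',\qquad
v_\beta=2m_\beta\delta_\beta+\sum_{\beta'\neq\beta}m_{\beta'}\,\beta\cdot\beta',\]
where the sums run over the other branches of $\Sigma$ at $x$. Both numbers are nonnegative integers, both are constant on $G$-orbits, and both vanish exactly when $x$ is a smooth point of the support of $\Sigma$. By the symmetry of intersection numbers, we may define
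\[u(x)=\sum_{\beta\text{ at }x}m_\beta s_\beta=\sum_{\beta\text{ at }x}v_\beta.\]
Write $\gamma_C$ for the genus of the normalisation of $C$.

\begin{lemm}\label{lemm:adjunction}
For each component $C$ of $\Sigma$,
\begin{equation}\label{eq:adjunction}
2m_C\gamma_C+\sum_{\beta\subset C}v_\beta=(m_C+1)K\cdot C+2m_C\leq 4m_C\,K\cdot C.
\end{equation}
Consequently,
\begin{equation}\label{eq:total}
\sum_C2m_C\gamma_C+\sum_{x}u(x)\leq 4K^2.
\end{equation}
\end{lemm}
\begin{proof}
Since $\Sigma$ represents $K$, we have
\[K\cdot C=m_CC^2+\sum_{C'\neq C}m_{C'}\,C\cdot C'.\]
The adjunction formula reads
\[C^2=2\gamma_C-2-K\cdot C+\sum_{\beta\subset C}\Big(2\delta_\beta+\sum_{\beta'\subset C,\ \beta'\neq\beta}\beta\cdot\beta'\Big),\]
where the inner sum is over branches with the same centre as $\beta$. Substituting the second formula into the first gives the equality in \eqref{eq:adjunction}. The inequality holds because $m_C\geq 1$ and $K\cdot C\geq 1$. Summing over $C$ and using \eqref{eq:area} gives \eqref{eq:total}.
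\end{proof}

\section{Branches through a fixed point}\label{sct:local}

Let $x$ be an isolated fixed point of $g$ lying on $\Sigma$. The structure $J$ is integrable near $x$, and $G$ acts faithfully on every invariant neighbourhood of $x$.

\subsection{Axes}

Call a holomorphic function {\em semi-invariant} for a group if each element multiplies it by a constant. By averaging, every invariant branch has a semi-invariant defining function.

Among the smooth $G$-invariant branches of $\Sigma$ at $x$, choose two which are transverse, if this is possible. Otherwise choose one, if there is one. Then choose semi-invariant holomorphic coordinates $(z_1,z_2)$ centred at $x$ for which the chosen branches are coordinate axes. We fix these coordinates, and call $\{z_1=0\}$ and $\{z_2=0\}$ the {\em axes} at $x$. By construction, an axis which is not a branch of $\Sigma$ is transverse to every smooth invariant branch of $\Sigma$.

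\begin{defi}
The point $x$ is {\em toric} if every branch of $\Sigma$ at $x$ is an axis. We write $o(x)$ for the number of $G$-orbits of branches at $x$ which are not axes, so that $x$ is toric if and only if $o(x)=0$.
\end{defi}

\begin{lemm}\label{lemm:contact}
If $\beta$ is a branch of $\Sigma$ at $x$ which is not an axis, and $L$ is an axis, then $\beta\cdot L\leq 2s_\beta$.
\end{lemm}
\begin{proof}
If $L$ is a branch of $\Sigma$, then $\beta\cdot L$ is one of the terms of $s_\beta$. Suppose that it is not. There are three cases.

If $\beta$ is singular, let $r\geq 2$ be its multiplicity and $b$ its first characteristic exponent. Its intersection number with any smooth curve is at most $b$, and $2\delta_\beta\geq(r-1)(b-1)$; see \cite{Wall}. Hence $\beta\cdot L\leq 2\delta_\beta+1\leq 2s_\beta$.

If $\beta$ is smooth and not invariant, then $g\beta$ is another smooth branch of $\Sigma$. It has the same order of contact with $L$ as $\beta$ does, because $L$ is invariant. Hence $\beta\cdot L\leq\beta\cdot g\beta\leq s_\beta$.

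If $\beta$ is smooth and invariant, then $\beta\cdot L=1$ by our choice of axes. That choice also ensures that one of the axes is a branch of $\Sigma$, so $s_\beta\geq 1$.
\end{proof}

\subsection{The local inequality}

\begin{prop}\label{prop:local}
We have $n\,o(x)\leq 9u(x)$.
\end{prop}
\begin{proof}
Let $\beta$ be a branch of $\Sigma$ at $x$ which is not an axis, and let $H_\beta\subset G$ be the subgroup preserving it. Choose a generator $h$ of $H_\beta$ and a parameter $t$ on the normalisation of $\beta$ with $h^*t=\tau t$. If a function $\phi$ is semi-invariant for $H_\beta$ and vanishes to finite order $j$ along $\beta$, then comparing leading terms gives $h^*\phi=\tau^j\phi$.

Let $p$ and $q$ be the orders of $z_1$ and $z_2$ along $\beta$. They are finite, and $h$ acts on the coordinates by $\tau^p$ and $\tau^q$. Since the action is faithful, $\tau$ has order exactly $|H_\beta|$.

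Let $f_\beta$ be a semi-invariant defining function for $\beta$. The derivative $\partial f_\beta/\partial z_2$ is also semi-invariant. By Teissier's formula \cite{Wall}, its order along $\beta$ is $2\delta_\beta+p-1$. Therefore $h$ acts on $f_\beta$ by $\tau^{2\delta_\beta+p+q-1}$.

By Proposition \ref{prop:divisor}(3), $\Sigma$ is the divisor of an invariant form
\[f_\beta^{m_\beta}\,\phi\,dz_1\wedge dz_2.\]
Here $\phi$ is semi-invariant for $H_\beta$, and its order along $\beta$ is $\sum_{\beta'\neq\beta}m_{\beta'}\,\beta\cdot\beta'$. Invariance of the form means that $|H_\beta|$ divides
\[m_\beta(2\delta_\beta+p+q-1)+\sum_{\beta'\neq\beta}m_{\beta'}\,\beta\cdot\beta'+p+q
=(m_\beta+1)(p+q)-m_\beta+v_\beta.\]
This integer is positive. By Lemma \ref{lemm:contact} we have $p+q\leq 4s_\beta$, so
\[|H_\beta|\leq 8m_\beta s_\beta+v_\beta.\]
Now sum over all branches at $x$ which are not axes. Each orbit contributes exactly $n$ to the left-hand side, and the right-hand side sums to at most $9u(x)$.
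\end{proof}

\begin{coro}\label{coro:nontoric}
There are at most $36K^2/n$ non-toric isolated fixed points on $\Sigma$. In total, at most $108K^2/n$ invariant branches of $\Sigma$ are centred at these points.
\end{coro}
\begin{proof}
By Proposition \ref{prop:local} and \eqref{eq:total}, $\sum_xo(x)\leq 36K^2/n$. At a non-toric point we have $o(x)\geq 1$, and there are at most $o(x)+2\leq 3o(x)$ invariant branches.
\end{proof}

\section{Bounding toric points}\label{sct:chains}

Let $C$ be a component of $\Sigma$ passing through a toric point. One of its branches is an axis, so $C$ is $G$-invariant. The point is an isolated fixed point, so $g$ does not fix $C$ pointwise. Thus a cyclic group of order $n/k_C\geq 2$ acts faithfully on the normalisation of $C$. If $\gamma_C=0$, it acts by rotations. In that case there are exactly two fixed branches, which we call the {\em ends} of $C$, and every other orbit of branches has size $n/k_C$.

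\subsection{Links}

Define the {\em weight} of an axis at a toric point to be one more than its multiplicity in $\Sigma$. In particular, an axis which is not a branch of $\Sigma$ has weight $1$.

\begin{defi}
A component $C$ through a toric point is a {\em link} if $\gamma_C=0$, both ends of $C$ are centred at toric points, and $s_\beta=0$ for every other branch $\beta$ of $C$. A branch of $\Sigma$ is {\em terminal} if it is centred at a toric point and its component is not a link.
\end{defi}

\begin{lemm}\label{lemm:link}
Let $C$ be a link and put $\mu=m_C+1$. Let $\mu_-$ and $\mu_+$ be the weights of the axes transverse to its two ends. Then
\[\mu_-+\mu_+\geq 3\mu.\]
\end{lemm}
\begin{proof}
The two ends have $v_\beta=\mu_\pm-1$, and all other branches of $C$ have $v_\beta=0$. So \eqref{eq:adjunction} becomes
\[\mu_-+\mu_+-2=\mu\,K\cdot C+2(\mu-1).\]
That is, $\mu_-+\mu_+=(K\cdot C+2)\mu$, and $K\cdot C\geq 1$.
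\end{proof}

\subsection{Terminal branches}

\begin{lemm}\label{lemm:hurwitz}
Suppose that a cyclic group of order $r\geq 2$ acts faithfully on a closed Riemann surface of genus $\gamma\geq 1$, and that $f$ points are fixed by the whole group. Then $fr\leq 12\gamma$.
\end{lemm}
\begin{proof}
If $f\geq 3$, the Riemann--Hurwitz formula gives $2\gamma\geq(f-2)(r-1)\geq fr/6$. If $f$ is $1$ or $2$, use the bound $r\leq 4\gamma+2\leq 6\gamma$. This is Wiman's theorem for $\gamma\geq 2$ (see \cite{Harvey}), and it holds for $\gamma=1$ because there is a fixed point.
\end{proof}

\begin{lemm}\label{lemm:terminal}
There are at most $180K^2/n$ terminal branches, and the sum of their weights is at most $24K^2$.
\end{lemm}
\begin{proof}
Let $C$ be a component with $f_C\geq 1$ terminal branches. Since $C$ is not a link, at least one of the following four cases occurs.

\smallskip
{\em (a) $\gamma_C\geq 1$.} By Lemma \ref{lemm:hurwitz} and Proposition \ref{prop:divisor}(2),
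\[f_C\,n\leq 12\gamma_Ck_C\leq 24m_C\gamma_C.\]
By \eqref{eq:total}, these components have at most $48K^2/n$ terminal branches in total.

\smallskip
{\em (b) $\gamma_C=0$, and some branch which is not an end has $s_\beta>0$.} This branch has an orbit of size $n/k_C$, so
\[\sum_{\beta\subset C}m_\beta s_\beta\geq m_C\,n/k_C\geq n/2.\]
By \eqref{eq:total}, there are at most $8K^2/n$ such components. They have at most $16K^2/n$ terminal branches in total.

\smallskip
{\em (c) $\gamma_C=0$, and an end $\beta$ is centred on a surface $F$ fixed by $g$.} Then $F\neq C$ and $m_F\geq n-1$, so $v_\beta\geq n/2$. By \eqref{eq:total}, there are at most $8K^2/n$ such components, and each has one terminal branch.

\smallskip
{\em (d) $\gamma_C=0$, and an end is centred at a non-toric isolated fixed point.} That end is an invariant branch. By Corollary \ref{coro:nontoric}, there are at most $108K^2/n$ such components, and each has one terminal branch.

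\smallskip
Since $48+16+8+108=180$, the first claim follows.

The weights of the terminal branches of $C$ sum to $f_C(m_C+1)\leq 2f_Cm_C$. If $\gamma_C=0$, this is at most $4m_C$. If $\gamma_C\geq 1$, then $f_C\leq 6\gamma_C$ by Lemma \ref{lemm:hurwitz}, so the sum is at most $12m_C\gamma_C$. In both cases it is at most $24m_C\,K\cdot C$, using \eqref{eq:adjunction} in the second. Now sum over $C$ and apply \eqref{eq:area}.
\end{proof}

\subsection{Counting along chains}

\begin{prop}\label{prop:oncurve}
The number $N_1$ of isolated fixed points of $g$ on $\Sigma$ satisfies
\[N_1\leq(180\log_2n+60)\frac{K^2}{n}.\]
\end{prop}
\begin{proof}
At each toric point $x$, choose an axis of maximal weight. Call it the {\em heavy} axis and denote its weight by $\mu(x)$. Since $x\in\Sigma$, we have $\mu(x)\geq 2$ and the heavy axis is a branch of $\Sigma$.

If the heavy axis at $x$ is not terminal, it is an end of a link $C$. Define the {\em successor} of $x$ to be the toric point $x'$ at which the other end of $C$ is centred. The axis transverse to $C$ at $x$ has weight at most $\mu(x)$. By Lemma \ref{lemm:link}, the axis transverse to $C$ at $x'$ has weight at least $2\mu(x)$. It is therefore the heavy axis at $x'$, and
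\[\mu(x')\geq 2\mu(x).\]
Moreover, $x'$ determines $x$: the link $C$ is the component containing the lighter axis at $x'$, and $x$ is the centre of its other end.

It follows that the toric points are partitioned into chains $x_1,\ldots,x_\ell$, in which each point is the successor of the one before and the heavy axis at $x_\ell$ is terminal. Distinct chains end in distinct terminal branches. If the terminal branch of a chain has weight $\mu$, then $\mu\geq 2^\ell$, so
\[\ell\leq\log_2\mu=\log_2n+\log_2(\mu/n)\leq\log_2n+\mu/n.\]
Summing over the chains and applying Lemma \ref{lemm:terminal}, we find that there are at most $(180\log_2n+24)K^2/n$ toric points. Corollary \ref{coro:nontoric} accounts for the non-toric ones.
\end{proof}

\section{Fixed points away from the divisor}\label{sct:signature}

Let $N_0$ be the number of isolated fixed points of $g$ which do not lie on $\Sigma$. At such a point there is a nonvanishing invariant holomorphic 2-form: indeed, Proposition \ref{prop:divisor}(3) provides one. So $g$ acts on the tangent space with eigenvalues $\zeta$ and $\zeta^{-1}$, where $\zeta$ is a primitive $n$th root of unity.

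Let $D=\sum_FK\cdot F$, summed over the $M$ surfaces fixed by $g$. Each of them has multiplicity at least $n-1$ in $\Sigma$, so \eqref{eq:area} gives
\begin{equation}\label{eq:surfaces}
M\leq D\leq\frac{K^2}{n-1}.
\end{equation}

\begin{prop}\label{prop:offcurve}
If $n\geq 6$, then $N_0\leq N_1+6D+6b_2(X)/n$.
\end{prop}
\begin{proof}
Every generator $h$ of $G$ has the same fixed locus as $g$. The $G$-signature theorem \cite{AtiyahSinger} states that
\begin{equation}\label{eq:signature}
\operatorname{Sign}(h)=-\sum_x\cot\frac{\theta_1(x)}{2}\cot\frac{\theta_2(x)}{2}+\sum_FF^2\csc^2\frac{\theta(F)}{2}.
\end{equation}
Here $h$ has eigenvalues $e^{i\theta_1(x)}$ and $e^{i\theta_2(x)}$ at the isolated fixed point $x$, and rotates the normal bundle of $F$ through the angle $\theta(F)$. The left-hand side is the difference of the traces of $h$ on invariant maximal positive and negative subspaces of $H^2(X;\RR)$, so it is at most $b_2(X)$. We will average \eqref{eq:signature} over all generators $h$.

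Let $\psi(d)=d\prod_{p\mid d}(1+1/p)$, where the product is over primes. Apply M\"obius inversion to the identity
\[\sum_{j=1}^{d-1}\csc^2(\pi j/d)=(d^2-1)/3.\]
This shows that, for $d\geq 2$, the mean of $\csc^2(\pi j/d)$ over the units $j$ modulo $d$ is $\psi(d)/3$. The mean of $\cot^2(\pi j/d)$ is therefore $\psi(d)/3-1$. Put $A=\psi(n)/3-1$. Since $\psi(n)\geq n\geq 6$, we have $A\geq n/6\geq 1$.

As $h$ runs over the generators of $G$, an eigenvalue of order $d$ is equidistributed among the primitive $d$th roots of unity. The mean contributions to \eqref{eq:signature} are then as follows.
\begin{itemize}
\item A point not on $\Sigma$ has $\theta_2=-\theta_1$ and eigenvalues of order $n$, so it contributes $A$.
\item A point on $\Sigma$ contributes at least $-A$. Indeed, the product of two cotangents is at most half the sum of their squares, and $\psi(d)\leq\psi(n)$ whenever $d$ divides $n$.
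\item A surface $F$ contributes $(A+1)F^2$. By adjunction, $F^2\geq-2-K\cdot F\geq-3K\cdot F$, so its contribution is at least $-6A\,K\cdot F$.
\end{itemize}
Hence $b_2(X)\geq A(N_0-N_1-6D)$, and the result follows from $A\geq n/6$.
\end{proof}

\section{The bounds}\label{sct:bound}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We have $N=N_0+N_1$. By Proposition \ref{prop:offcurve} and \eqref{eq:surfaces},
\[N+2M\leq 2N_1+\frac{8K^2}{n-1}+\frac{6b_2(X)}{n}.\]
Now apply Proposition \ref{prop:oncurve}, and note that $8/(n-1)\leq 10/n$ for $n\geq 6$.
\end{proof}

\begin{coro}\label{coro:trace}
Under the hypotheses of Theorem \ref{theo:main}, suppose also that $b_1(X)=0$. Then
\[2+\operatorname{tr}\big(g^*\,|\,H^2(X;\QQ)\big)\leq\frac{1800\log_2n+656}{n}\,\big(2+b_2(X)\big).\]
\end{coro}
\begin{proof}
By the Lefschetz formula, the left-hand side is the Euler characteristic of the fixed locus of $g$, which is at most $N+2M$. Since $b_1=0$, we have $e(X)=2+b_2(X)$ and
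\[K^2=2e(X)+3\sigma(X)\leq 5e(X),\]
where $\sigma$ is the signature. Substitute this and $b_2(X)\leq e(X)$ into Theorem \ref{theo:main}.
\end{proof}

For finite groups we need one further result.

\begin{theo}[McCooey \cite{McCooey}]\label{theo:mccooey}
Let $X$ be a closed 4-manifold with $H_1(X;\ZZ)=0$ and $b_2(X)\geq 3$. A finite group which acts on $X$ effectively, locally linearly and trivially on integral homology is isomorphic to a subgroup of $S^1\times S^1$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{theo:trivial}]
Let $g$ have order $n\geq 6$ and act trivially on $H^2(X;\QQ)$. Then $b^+(X/\langle g\rangle)=b^+(X)>1$, and the trace in Corollary \ref{coro:trace} is $b_2(X)$. Therefore
\[n\leq 1800\log_2n+656.\]
This fails for $n=28000$, where $\log_2n<15$. It fails for all larger $n$ too, because $n-1800\log_2n$ is increasing in that range. This proves (1).

For (2), the homology of $X$ is torsion-free, so the group acts trivially on integral homology. Since $X$ is almost complex with $b_1=0$, the number $b^+$ is odd, and so $b_2\geq b^+\geq 3$. By Theorem \ref{theo:mccooey}, the group is a product of two cyclic groups. By (1), each has order less than $28000$.
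\end{proof}

\end{document}
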